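\documentclass[letterpaper]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\def\R{\mathbb R}\def\E{\mathbb E}\def\P{\mathbb P}\def\one{\mathbf 1}\def\Sy{\mathsf S}
\def\op{\mathrm{op}}\def\lin{\mathrm{lin}}\def\seq{\mathrm{seq}}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}\DeclareMathOperator{\He}{He}

\title{Optimal heteroskedasticity testing for every design}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine the minimax separation rate for heteroskedasticity testing in regression with an arbitrary design matrix. The variance profile may range over any linear image of an intersection of centered ellipsoids. This covers parametric, smooth and completely unstructured alternatives. The mean may have a random nonparametric component. The errors are either Gaussian or have unknown laws with zero skewness and bounded eighth moments. In all these cases the squared rate equals, up to one logarithm, the value of an explicit semidefinite program, and a polynomial of degree four in the residuals attains it. The lower bound rests on a total variation inequality for Gaussian vectors with random covariance that involves only their fourth cumulant.

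For a generic design with $m$ residual degrees of freedom we evaluate the program and remove the logarithm. With Gaussian errors, an arbitrary bounded variance profile can be detected consistently if and only if $m/n^{3/4}\to\infty$. For a $\beta$-H\"older profile and $m\gtrsim\sqrt n\log n$, the squared rate is $(n/m^2)^{4\beta/(4\beta+1)}\wedge n^{3/2}/m^2$ with Gaussian errors and $(n/m^2)^{4\beta/(4\beta+1)}+n^{-2\beta}$ with unknown errors.
\end{abstract}

\section{Introduction}
We observe a vector in $\R^n$, $n\ge2$, of the form
\begin{equation}\label{model}
Y=X\theta+f+V^{1/2}\xi,\qquad V=\diag(v_1,\dots,v_n).
\end{equation}
The matrix $X$ is known and has rank $p<n$, and $\theta$ is unrestricted. We write $m=n-p$. The question is whether the variances $v_i$ are all equal.

For $f=0$ this is the problem of Breusch and Pagan \cite{BP} and White \cite{White}. Their tests are calibrated for a fixed number of regressors. With many controls or fixed effects, each residual mixes many errors, and the design itself decides which variance patterns remain visible. Kotekal and Kundu \cite{KK} found minimax rates for a H\"older mean on an equispaced grid. They showed that the answer depends on the smoothness of the variance, on the roughness of the mean, and on what is known about the errors. Our aim is a single description of the rate that accounts for these three effects and holds for every design.

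The errors $\xi_i$ are independent, with laws in a class $\Xi_\iota$, $\iota\in\{0,1\}$. The laws may vary with $i$. Here $\Xi_0=\{N(0,1)\}$, and $\Xi_1$ consists of all laws with
\[
\E\xi=0,\qquad \E\xi^2=1,\qquad \E\xi^3=0,\qquad \E\xi^8\le K,
\]
where $K\ge2000$ is fixed. The component $f$ is a finite sum
\[
f=\sum_k\zeta_kb_k,\qquad \sum_kb_kb_k^\top\preceq\Gamma .
\]
The vectors $b_k$ are unknown. The $\zeta_k$ are independent of each other and of $\xi$, with laws in $\Xi_1$. Only the bound $\Gamma\succeq0$ is known. For example, $f$ may be any centered Gaussian process with covariance dominated by $\Gamma$. The linear model is $\Gamma=0$, and Remark \ref{rem:holder} treats deterministic H\"older means.

The variance profile is $v=\sigma^2\one+\Phi w\ge0$, where $\sigma^2\in[0,2]$ is unknown, $\Phi$ is a known $n\times N$ matrix, and $w$ belongs to
\[
\mathcal W=\{w\in\R^N: w^\top L_jw\le1,\ j=1,\dots,J\},\qquad L_j\succeq0,\quad \textstyle\sum_jL_j\succ0 .
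\]
We assume that the $n$ constraints $(\Phi w)_i^2\le1$ are on this list, so $J\ge n$. Following \cite{JN}, we call $\Phi\mathcal W$ an \emph{ellitope}. Examples are all bounded profiles, bounded linear or quadratic functions of covariates, and Sobolev or H\"older balls described by wavelet coefficients. Separation is measured by any nonzero positive semidefinite quadratic form $q(w)$, such as $n^{-1}\sum_i(v_i-\bar v)^2$. The hypotheses are
\[
H_0: w=0,\qquad\qquad H_1: w\in\mathcal W\ \text{ and }\ q(w)\ge\varepsilon^2 .
\]
The testing risk is
\[
\mathcal R(\varepsilon)=\inf_\varphi\Big\{\sup_{H_0}\P\{\varphi=1\}+\sup_{H_1}\P\{\varphi=0\}\Big\}.
\]
Both suprema include $\theta$, $\sigma^2$ and the laws of $f$ and $\xi$. A supremum over an empty set is zero.

\begin{definition}
A quantity $\varepsilon^*$ is the minimax separation rate if for each $\eta\in(0,1)$ there are $c_\eta,C_\eta>0$, free of $n$ and $X$, with $\mathcal R(C_\eta\varepsilon^*)\le\eta$ and $\mathcal R(c_\eta\varepsilon^*)\ge1-\eta$.
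\end{definition}

\subsection{Related work}
The closest minimax result is \cite{KK}. It gives the squared rate $n^{-4\alpha}+n^{-4\beta/(4\beta+1)}+n^{-2\beta}$ for an $\alpha$-H\"older mean and a $\beta$-H\"older variance with $\beta<1/2$. For an arbitrary profile with Gaussian errors it gives $n^{-4\alpha}+n^{-1/2}$. Those proofs use differences of neighboring observations, which have no counterpart for a general $X$. We take from \cite{KK} the idea of hiding heteroskedasticity in a scale mixture of normal errors.

For linear models with many regressors, Li and Yao \cite{LY} and Bai, Pan and Yin \cite{BPY} proposed tests that use fourth powers of residuals, and derived their limit laws. Estimation of individual variances goes back to Rao \cite{Rao} and is governed by the entrywise square of the residual projection; see also \cite{CJN}. We know of no minimax lower bounds for the testing problem in this literature.

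Deriving a test and a least favorable prior from one extremal problem is classical in Gaussian shift models \cite{IS}. Juditsky and Nemirovski \cite{JN} used semidefinite programming and truncated Gaussian priors to prove near-optimality of linear estimators on ellitopes. We follow that strategy, and our logarithm has the same origin as theirs. Their tests based on quadratic lifting \cite{JN2} concern pairs of convex hypotheses, whereas $H_1$ surrounds $H_0$.

Celli and Peccati \cite{CP} use interpolation to compare conditionally Gaussian vectors with Gaussian ones. Their bounds involve moments of the Frobenius norm of the random covariance fluctuation. That norm can be polynomially large at our detection boundary, so a different inequality is needed.

\subsection{Main contributions}
The main result, Theorems \ref{thm:upper} and \ref{thm:lower}, locates the squared separation rate between $R/\log(2J)$ and $R$, up to constants. Here $R$ is the value of the semidefinite program (\ref{sdp}). There is no condition on leverages, on $p/n$, or on the relation between $X$, $\Gamma$ and the variance class. The dual solution of the program is the test. In particular, up to the logarithm, no statistic improves on polynomials of degree four, and there is no gap between optimal and computationally tractable tests.

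Section \ref{sec:many} evaluates $R$ for generic designs. For every ellitope, the regressors enter only through the ratio $m/n$. Table \ref{table} lists the resulting rates, which are sharp up to constants.

\begin{table}[ht]\centering\renewcommand{\arraystretch}{1.9}
\begin{tabular}{|c|c|c|}\hline
Variance profile & Gaussian errors & Unknown errors\\\hline
Arbitrary & $1\wedge n^{3/2}/m^2$ & $1$\\\hline
$\beta$-H\"older & $(n/m^2)^{\frac{4\beta}{4\beta+1}}\wedge n^{3/2}/m^2$ & $(n/m^2)^{\frac{4\beta}{4\beta+1}}+n^{-2\beta}$\\\hline
\end{tabular}
\caption{Squared minimax rates for a generic design. The second row holds for all $\beta>0$ when $m\ge C\sqrt n\log n$.}\label{table}
\end{table}

\subsection*{Notation}
The Euclidean norm of a vector is $|\cdot|$. For matrices and tensors, $\|\cdot\|$ is the Frobenius norm and $\|\cdot\|_\op$ is the operator norm. We identify quartic forms on $\R^m$ with symmetric tensors of order four. For symmetric matrices $A,B$, the tensor $A\vee B$ is that of the form $t\mapsto(t^\top At)(t^\top Bt)$. It is the symmetrization of $A\otimes B$, and symmetrization does not increase the norm. For a symmetric tensor $H$ we write $H(A,B)=\langle H,A\vee B\rangle$, and $H(A,\cdot)$ is the symmetric matrix representing $B\mapsto H(A,B)$. The constants $c,C$ depend only on $K$, and on $\beta$ where it appears.

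\section{Arbitrary design}
\subsection{Methodology}
Let the columns of $U\in\R^{n\times m}$ be an orthonormal basis of the orthogonal complement of the column space of $X$. Put $\Omega=U^\top(I+\Gamma/2)U$ and
\[
r=\Omega^{-1/2}U^\top Y,\qquad u_i=\Omega^{-1/2}U^\top e_i,\qquad F=\Omega^{-1/2}U^\top(\Gamma/2)^{1/2},\qquad D(\delta)=\sum_i\delta_iu_iu_i^\top .
\]
Then $D(\one)+FF^\top=I$, and therefore
\begin{equation}\label{opbound}
\|D(\delta)+FGF^\top\|_\op\le\max(|\delta|_\infty,\|G\|_\op).
\end{equation}
The possible covariances of $f$ are the matrices $(\Gamma/2)^{1/2}(I+G)(\Gamma/2)^{1/2}$ with $G$ symmetric and $\|G\|_\op\le1$. For $z=(w,a,G,Z)$, with $a\in\R$ and $G,Z$ symmetric of sizes $n$ and $m$, define
\[
A(z)=D(\Phi w+a\one)+FGF^\top+Z .
\]
The covariance of $r$ is $I+A(w,\sigma^2-1,G,0)$. The extra coordinate $Z$ represents covariance perturbations that are too small to detect.

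Call a random $z$ \emph{$\gamma$-admissible} if
\[
\E w^\top L_jw\le\gamma\ \ (j\le J),\qquad \E a^2\le\gamma,\qquad \E G^2\preceq\gamma I,\qquad \E\|Z\|^2\le\gamma .
\]
``Admissible'' means $1$-admissible. For random $z_0,z_1$ and $\kappa\in\R^n$, set
\[
\Delta=\E\,A(z_1)\vee A(z_1)-\E\,A(z_0)\vee A(z_0)-\sum_i\kappa_iu_i^{\otimes4},
\]
and define
\begin{equation}\label{sdp}
R_\gamma=\max\big\{\E q(w_1):\ z_0,z_1\text{ are $\gamma$-admissible},\ w_0=0,\ |\kappa|_\infty\le\iota\gamma,\ \|\Delta\|\le1\big\},\qquad R=R_1 .
\end{equation}
The objective, the moment constraints and $\Delta$ are linear in $\kappa$ and in the second moment matrices of $z_0$ and $z_1$. Thus (\ref{sdp}) is a semidefinite program over a compact set, of size polynomial in $n$, $N$ and $J$. Rescaling shows that $R>0$ and that $R_\gamma\ge\gamma R$ for $\gamma\le1$.

The program asks how much heteroskedasticity can be present on average while the fourth cumulant of $r$ stays within unit distance of one that is possible under the null.

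\subsection{Upper bound}
For a symmetric tensor $H$, consider the Hermite polynomial
\begin{equation}\label{stat}
T=H(rr^\top,rr^\top)-6H(I,rr^\top)+3H(I,I).
\end{equation}
We take $H$ to be a dual solution of (\ref{sdp}), specified in (\ref{dual}) below.

\begin{theorem}\label{thm:upper}
For every $\eta\in(0,1)$ there are $t_\eta,C_\eta$, depending only on $\eta$ and $K$, such that the test $\varphi=1_{\{T>t_\eta\}}$ has risk at most $\eta$ whenever $\varepsilon^2\ge C_\eta R$.
\end{theorem}

The variance of $T$ under the alternative need not be bounded. The coordinate $Z$ in the program forces the mean of $T$ to dominate its standard deviation.

\subsection{Lower bound}
\begin{theorem}\label{thm:lower}
Let $\gamma=1/\log(2J)$. For every $\eta\in(0,1)$ there is $c_\eta>0$, depending only on $\eta$, such that $\mathcal R(\varepsilon)\ge1-\eta$ whenever $\varepsilon^2\le c_\eta R_\gamma$. In particular this holds whenever $\varepsilon^2\le c_\eta R/\log(2J)$.
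\end{theorem}

The two theorems match up to constants when $R_\gamma\asymp R$. The priors are Gaussian, with second moments given by a solution of (\ref{sdp}). They are compared through the following inequality.

\begin{proposition}\label{prop:tv}
Let $A_0,A_1$ be centered Gaussian symmetric $m\times m$ matrices with $\P\{\|A_j\|_\op>1/8\}\le\tau\le1/4$. Let $\mu_j$ be the mixture of the laws $N(0,I+A_j1_{\{\|A_j\|_\op\le1/4\}})$ over $A_j$. Then
\[
d_{TV}(\mu_0,\mu_1)\le C\big(\|\E A_1\vee A_1-\E A_0\vee A_0\|+\sqrt m\,\tau\big).
\]
\end{proposition}

To see why only the fourth cumulant appears, ignore the truncation. The characteristic function of $\mu_j$ is then formally $\exp\{-|t|^2/2+\E(t^\top A_jt)^2/8\}$.

\begin{remark}
The symmetrization matters, since $\|\E A\vee A\|$ can be far smaller than $\|\E A\otimes A\|$. By the Hurwitz--Radon theorem, for every $k$ there are $d$ and orthogonal $d\times d$ matrices $O_1,\dots,O_k$ with $|\sum_iy_iO_iy'|=|y||y'|$. For $t=(y,y')$ and $g\sim N(0,I_d)$, define $A$ by $t^\top At=2\langle g,\sum_iy_iO_iy'\rangle$. Then $\|\E A\otimes A\|=2k\sqrt d$. However, $\E(t^\top At)^2=4|y|^2|y'|^2$ has norm at most $4\sqrt{kd}$.
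\end{remark}

\begin{remark}\label{rem:holder}
Theorem \ref{thm:upper} also applies to a deterministic $\alpha$-H\"older mean on the grid $i/n$, as in \cite{KK}, when the errors are symmetric. Cut the grid into blocks of bounded length, and let $X$ span the blockwise polynomials of degree less than $\alpha$. The mean is $X\theta+\sum_kb_k$, where $b_k$ is supported on block $k$ and $|b_k|\le Cn^{-\alpha}$. Multiply each block of data by an independent random sign $\zeta_k$. The residuals then follow (\ref{model}) with $\Gamma=Cn^{-2\alpha}I$.

Two effects found in \cite{KK} appear as feasible points with $\Delta=0$. If $\Gamma=\gamma_0I$ with $\gamma_0\le1$, then $G=-\diag(\Phi w)$ cancels the profile $\gamma_0\Phi w/2$. This contributes a term of order $n^{-4\alpha}$. If $\iota=1$, then $\kappa$ cancels any profile with uncorrelated coordinates. This contributes a term of order $n^{-2\beta}$.
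\end{remark}

\section{Many regressors}\label{sec:many}
In this section $\Gamma=0$. Thus $u_i$ is the $i$th row of $U$, and $P=UU^\top$ is the residual projection.

\subsection{Reduction of the program}
For a symmetric $n\times n$ matrix $M$, let $\Sy(M)=\sum_{i,j}M_{ij}\,u_iu_i^\top\vee u_ju_j^\top$. Its norm depends only on $P$:
\[
\|\Sy(M)\|^2=\frac13\sum_{i,j,k,l}M_{ij}M_{kl}\big(P_{ik}^2P_{jl}^2+2P_{ik}P_{il}P_{jk}P_{jl}\big).
\]
For admissible $(w,a)$, write $\delta=\Phi w+a\one$ and $\Sigma=\E\delta\delta^\top$. Define two maxima over admissible $(w,a)$ and $|\kappa|_\infty\le\iota$:
\begin{align*}
R^{\lin}&=\max\{\E q(w):\|\Sy(\Sigma-\diag\kappa)\|\le1\},\\
R^{\seq}(\rho)&=\max\{\E q(w):\|\Sigma-\diag\kappa\|\le\rho^{-2}\}.
\end{align*}

\begin{proposition}\label{prop:lin}
For every design, $R^{\lin}\le R\le CR^{\lin}$.
\end{proposition}

\subsection{Generic designs}
Call $X$ \emph{generic} if its column space is uniformly distributed. This holds when its rows are independent $N(0,\Sigma_X)$ vectors with $\Sigma_X$ nonsingular. Risks are conditional on $X$.

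\begin{theorem}\label{thm:generic}
Let $X$ be generic and $m\ge C\sqrt n\log n$. With probability at least $1-C/n$, we have $R\asymp R^{\seq}(m/n)$ simultaneously for all $\Phi$, $\mathcal W$, $q$ and $\iota$.
\end{theorem}

For $\beta>0$, let $\mathcal H_\beta$ consist of the functions on $[0,1]$ whose derivatives of orders $0,\dots,\lceil\beta\rceil-1$ are bounded by one, the last being H\"older of order $\beta-\lceil\beta\rceil+1$ with constant one. Let $\mathcal H_0$ consist of all functions bounded by one.

\begin{theorem}\label{thm:rates}
Let $\beta\ge0$. Consider profiles $v_i=\sigma^2+g(i/n)$ with $g\in\mathcal H_\beta$, and the separation $n^{-1}\sum_i(v_i-\bar v)^2\ge\varepsilon^2$. On the event of Theorem \ref{thm:generic},
\[
(\varepsilon^*)^2\asymp
\begin{cases}
(n/m^2)^{4\beta/(4\beta+1)}\wedge n^{3/2}/m^2,&\iota=0,\\
(n/m^2)^{4\beta/(4\beta+1)}+n^{-2\beta},&\iota=1.
\end{cases}
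\]
\end{theorem}

For $\beta=0$ the restriction on $m$ can be dropped. A uniform residual space of dimension $m<n^{3/4}$ can be coupled to lie inside one of dimension $\lceil n^{3/4}\rceil$, and enlarging it only makes testing easier. Hence, with Gaussian errors, an arbitrary profile is consistently detectable exactly when $m/n^{3/4}\to\infty$.

\section{Discussion}
For Gaussian errors, the proofs of Theorems \ref{thm:upper} and \ref{thm:lower} use only that the covariance perturbation is linear in $w$ and has operator norm at most one on $\mathcal W$. With $\log(2J)$ replaced by $\log(2\max(J,n))$, they therefore also cover tests for serial correlation and for variance components.

Three limitations remain. We do not remove the logarithm for a general design. The class $\Xi_1$ excludes skewed errors. Finally, in Theorem \ref{thm:lower} the deterministic part of the mean ranges over a subspace. We do not characterize the rate for a general convex class of deterministic means.

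\appendix
\section{Upper bound}
\begin{proof}[Proof of Theorem \ref{thm:upper}]
\textbf{Choice of $H$.} Consider all triples $(z_0,z_1,\kappa)$ allowed in (\ref{sdp}) for $\gamma=1$, without the constraint on $\Delta$. If $\|\Delta\|>1$, dividing the second moments and $\kappa$ by $\|\Delta\|$ gives a feasible triple. Hence $\E q(w_1)\le R\max(1,\|\Delta\|)$ for every triple, and
\[
\max_{z_0,z_1,\kappa}\ \min_{\|H\|\le1}\ \{\E q(w_1)/R-\langle H,\Delta\rangle\}\le1 .
\]
The expression is affine in $H$ and in the second moments and $\kappa$, and both domains are compact and convex. By the minimax theorem there is $H$ with $\|H\|\le1$ and
\begin{equation}\label{dual}
\E q(w_1)/R-\langle H,\Delta\rangle\le1\qquad\text{for all triples.}
\end{equation}
Set two members of the triple to zero. For every deterministic admissible $z$ we obtain
\begin{align}
H(A(z),A(z))&\ge q(w)/R-1,\label{d1}\\
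|H(A(z),A(z))|&\le1\quad\text{if }w=0,\label{d2}\\
\iota\textstyle\sum_i|\langle H,u_i^{\otimes4}\rangle|&\le1.\label{d3}
\end{align}

\textbf{Moments of $T$.} Fix a parameter, and let $I+A$ be the covariance of $r$. Write $r=\sum_k\omega_kc_k$. Here $\omega_k$ runs over the $\xi_i$ and the $\zeta_l$, and $c_k$ is $\sqrt{v_i}\,u_i$ or $\Omega^{-1/2}U^\top b_l$ respectively. Then $\sum_kc_kc_k^\top=I+A\preceq3I$. Decompose $T=T_4+6T_2+3H(A,A)$, where
\[
T_4=H(rr^\top,rr^\top)-6H(I+A,rr^\top)+3H(I+A,I+A),\qquad T_2=H(A,rr^\top-I-A).
\]
The array $\tilde H_{k_1k_2k_3k_4}=\langle H,c_{k_1}\otimes\dots\otimes c_{k_4}\rangle$ has norm at most $9$, and
\[
T_4=\sum_{k_1,\dots,k_4}\tilde H_{k_1k_2k_3k_4}\prod_k\He_{\nu_k}(\omega_k).
\]
Here $\nu_k$ is the multiplicity of $k$ among $k_1,\dots,k_4$, and $\He_\nu$ is the monic Hermite polynomial. The variables $\He_\nu(\omega_k)$ are centered for $\nu=1,2,3$, and $\E\He_4(\omega_k)=\E\omega_k^4-3$. So two terms are uncorrelated unless they involve the same set of indices. Each set occurs in at most $36$ terms, and eighth moments are bounded. Thus $\Var T_4\le C$. The same argument gives $\E T_2=0$ and $\Var T_2\le Cb^2$, where $b=\|H(A,\cdot)\|$.

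It remains to bound $\E T_4=\sum_k(\E\omega_k^4-3)\langle H,c_k^{\otimes4}\rangle$. The terms from $\xi$ vanish if $\iota=0$. If $\iota=1$, their sum is bounded by (\ref{d3}) and $v_i\le3$.

Now let $\mathcal I$ be any set of indices coming from $f$. For any signs $s_k$, the matrix $\frac12\sum_{k\in\mathcal I}s_kc_kc_k^\top$ lies between $-FF^\top$ and $FF^\top$. It therefore equals $FGF^\top$ for some $\|G\|_\op\le1$. Averaging (\ref{d2}) over the signs gives $|\sum_{k\in\mathcal I}\langle H,c_k^{\otimes4}\rangle|\le4$. Since $\mathcal I$ is arbitrary, the absolute values of these terms sum to at most $8$. Altogether,
\begin{equation}\label{moments}
|\E T-3H(A,A)|\le C,\qquad \Var T\le C(1+b^2).
\end{equation}

\textbf{Type I error.} Under $H_0$, (\ref{d2}) applies to $A\pm Z$ whenever $\|Z\|\le1$. This gives $|H(A,A)|\le1$, and $b\le1/2$ by polarization. By (\ref{moments}) and Chebyshev's inequality, $\P\{T>t_\eta\}\le\eta/2$ for large $t_\eta$.

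\textbf{Type II error.} Let $\lambda\ge1$, and choose $\|Z\|\le1$ with $H(A,Z)=-b$. Apply (\ref{d1}) to $(w/\lambda,a/\lambda,G/\lambda,Z)$ and use $H(Z,Z)\le1$. This gives
\[
H(A,A)\ge q(w)/R+2\lambda b-2\lambda^2 .
\]
If $q(w)/R$ exceeds a constant depending on $\lambda$ and $t_\eta$, then $\E T-t_\eta\ge6\lambda(1+b)$. Chebyshev's inequality yields $\P\{T\le t_\eta\}\le C/\lambda^2$, which is at most $\eta/2$ for large $\lambda$.
\end{proof}

\section{Lower bounds}
Let $\phi_B$ be the density of $N(0,B)$. For a symmetric tensor $S$ of order $k$, let $S(\partial)=\sum S_{i_1\dots i_k}\partial_{i_1}\cdots\partial_{i_k}$. We use two facts:
\begin{equation}\label{heat}
\frac{d}{dt}\phi_{B+tA}=\frac12A(\partial)\phi_{B+tA},\qquad\quad
\int|S(\partial)\phi_B|\le2^{k/2}\sqrt{k!}\,\|S\|\quad\text{if }B\succeq I/2 .
\end{equation}
The first is the heat equation. For the second, $S(\partial)\phi_B/\phi_B$ is a Hermite polynomial whose second moment under $\phi_B$ is $k!\,\|(B^{-1/2})^{\otimes k}S\|^2$. Note also that $A(\partial)^2=(A\vee A)(\partial)$.

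\subsection{The total variation inequality}
\begin{proof}[Proof of Proposition \ref{prop:tv}]
Take $A_0$ and $A_1$ independent. Write $A_j=\sum_kx_{jk}B_{jk}$ with independent standard normal $x_{jk}$, and put $S_j=\E A_j\vee A_j=\sum_kB_{jk}\vee B_{jk}$. The number $\Lambda_j=\sup_{|x|\le1}\|\sum_kx_kB_{jk}\|_\op$ is the largest standard deviation of $t^\top A_jt$ over unit vectors $t$. Since $\tau\le1/4$, we have $\Lambda_j\le1/8$.

Let $\psi$ equal one on $[0,1/8]$, vanish on $[1/4,\infty)$, and be linear in between. Put $\chi=\psi(\|A_0\|_\op)\psi(\|A_1\|_\op)$. For $0\le\vartheta\le\pi/2$, define
\[
B_\vartheta=I+A_0\cos\vartheta+A_1\sin\vartheta,\qquad p_\vartheta=\E[\chi\,\phi_{B_\vartheta}].
\]
Where $\chi\ne0$ we have $I/2\preceq B_\vartheta\preceq3I/2$, which justifies differentiation under the expectation. By (\ref{heat}),
\[
\partial_\vartheta p_\vartheta=\tfrac12\E\big[\chi\,(A_1\cos\vartheta-A_0\sin\vartheta)(\partial)\phi_{B_\vartheta}\big].
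\]
Integrate by parts in each $x_{jk}$ and use the heat equation again. With $N_j=\sum_k(\partial\chi/\partial x_{jk})B_{jk}$, we get
\[
\partial_\vartheta p_\vartheta=\tfrac14\sin\vartheta\cos\vartheta\;\E\big[\chi\,(S_1-S_0)(\partial)\phi_{B_\vartheta}\big]
+\tfrac12\E\big[(N_1\cos\vartheta-N_0\sin\vartheta)(\partial)\phi_{B_\vartheta}\big].
\]
The gradient of $\chi$ in $x_j$ has norm at most $8\Lambda_j\le1$. It vanishes almost everywhere on $\{\|A_j\|_\op\le1/8\}$ and on $\{\chi=0\}$. Hence $\E\|N_j\|\le\sqrt m\,\E\|N_j\|_\op\le\sqrt m\,\tau$. The second part of (\ref{heat}) now gives
\[
\int|p_{\pi/2}-p_0|\le C(\|S_1-S_0\|+\sqrt m\,\tau).
\]
Finally, $p_0$ and $p_{\pi/2}$ are within $\E(1-\chi)\le2\tau$ in $L^1$ of the densities of $\mu_0$ and $\mu_1$.
\end{proof}

The following bounded version gives the rates without logarithms.

\begin{lemma}\label{lem:unif}
Let $A=\sum_kx_kB_k$, where the $x_k$ are independent and uniform on $[-1,1]$. Suppose that $\|A\|_\op\le1/2$ always. Then the mixture of $N(0,I+A)$ is within total variation distance $C(\sum_{k,l}\langle B_k,B_l\rangle^2)^{1/2}$ of $N(0,I)$.
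\end{lemma}
\begin{proof}
Put $\tau_k=(1-x_k^2)/2$. Integration by parts gives $\E[x_kh(x_k)]=\E[\tau_kh'(x_k)]$ for smooth $h$. Therefore
\[
\partial_t\,\E\phi_{I+tA}=\frac t4\,\E\Big[\Big(\sum_k\tau_kB_k\vee B_k\Big)(\partial)\phi_{I+tA}\Big].
\]
The tensor in parentheses has squared norm at most $\sum_{k,l}\tau_k\tau_l\langle B_k,B_l\rangle^2$. Apply (\ref{heat}) and integrate over $t\in[0,1]$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}
\textbf{Reduction to residuals.} Under both hypotheses draw $\theta\sim N(0,t^2I)$ independently of $e=Y-X\theta$. The vector $e-UU^\top e$ lies in the column space of $X$. By dominated convergence, the laws of $X\theta+e$ and $X\theta+UU^\top e$ merge in total variation as $t\to\infty$. It therefore suffices to find priors on $H_0$ and $H_1$ under which the laws of $r$ are within distance $\eta$.

\textbf{Gaussian perturbations.} Take a solution of (\ref{sdp}), with $z_0$ and $z_1$ centered Gaussian. Write $\kappa=\kappa^+-\kappa^-$ for the positive and negative parts. Independently of $z_0,z_1$, draw $g_0\sim N(0,\diag\kappa^+)$ and $g_1\sim N(0,\diag\kappa^-)$. For a small $s>0$, put
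\[
A_j=s\{A(z_j)+D(g_j)\}.
\]
Then $\E A_1\vee A_1-\E A_0\vee A_0=s^2\Delta$, which has norm at most $s^2$.

Let $b=1/32$. Let $\mathcal E_j$ be the event that all of
\[
\max_l(w_j^\top L_lw_j)^{1/2},\qquad |a_j|,\qquad \|G_j\|_\op,\qquad \|Z_j\|,\qquad |g_j|_\infty
\]
are at most $b/s$. On $\mathcal E_j$, (\ref{opbound}) gives $\|A_j\|_\op\le4b=1/8$. A centered Gaussian vector $y$ with $\E|y|^2\le\gamma$ satisfies $\E e^{|y|^2/(4\gamma)}\le\sqrt2$. Together with Lemma \ref{lem:aux}(i) for $G_j$, this gives
\[
\P(\mathcal E_j^c)\le\tau:=8J\,(2J)^{-b^2/(4s^2)} .
\]
Since $m\le J$, we have $\sqrt m\,\tau\to0$ as $s\to0$, uniformly in $J$.

The variable $q(w_1)/R_\gamma$ is a convex combination of independent $\chi^2_1$ variables. Its Laplace transform at $t$ is at most $(1+2t)^{-1/2}$. Taking $t=1/(2x)$ yields $\P\{q(w_1)<xR_\gamma\}\le\sqrt{ex}$. Let $\mathcal E_0'=\mathcal E_0$ and $\mathcal E_1'=\mathcal E_1\cap\{q(w_1)\ge xR_\gamma\}$. For small $s$ and $x$, both events have probability at least $1/2$.

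\textbf{The priors.} Draw $z_j$ conditionally on $\mathcal E_j'$. Set $\sigma^2=1+sa_j$ and $w=sw_j\in\mathcal W$, and let $f$ be Gaussian with the covariance corresponding to $sG_j$. Then $v_i\ge1-2b$.

Let $\xi_i$ follow the mixture of $N(0,1+sg_{ji}/v_i)$ over $g_{ji}$, conditioned on $|sg_{ji}|\le b$. This law is symmetric, has variance one, and has eighth moment at most $105\cdot2^4\le K$. If $\iota=0$, then $g_j=0$ and the law is standard normal. So the two priors are supported on $H_0$ and $H_1$ whenever $\varepsilon^2\le xs^2R_\gamma$.

Conditioning on $\mathcal E_j'$ preserves the independence of $z_j$ and the coordinates of $g_j$. Hence the law $\nu_j$ of $r$ under the $j$th prior is the mixture of $N(0,I+A_j-sZ_j)$ given $\mathcal E_j'$. By (\ref{heat}), restoring $sZ_j$ changes this mixture by at most $Cs\,\E[\|Z_j\|\mid\mathcal E_j']\le Cs$ in total variation. Removing the conditioning then gives $\mu_j$, at a further cost of at most $\tau+\sqrt{ex}$. By Proposition \ref{prop:tv},
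\[
d_{TV}(\nu_0,\nu_1)\le C(s+\sqrt m\,\tau+\sqrt x).
\]
This is at most $\eta$ when $s$ and $x$ are small enough in terms of $\eta$. \qed

\section{Many regressors}
Here $D(\one)=I$. Let $D^\circ(\delta)=D(\delta)-m^{-1}\tr D(\delta)\,I$, and put $\rho=m/n$.

\subsection{Proof of Proposition \ref{prop:lin}}
The first inequality follows by taking $z_0=0$ and $G_1=Z_1=0$.

Let $\mathsf c$ be the contraction of a symmetric tensor over two indices. Then
\[
6\,\mathsf c(A\vee B)=(\tr A)B+(\tr B)A+2AB+2BA,
\]
and the adjoint of $\mathsf c$ is $B\mapsto I\vee B$. Let $\Pi$ be the orthogonal projection onto the kernel of $\mathsf c$. It annihilates every $I\vee B$. The formula above gives $\mathsf c\mathsf c^*\succeq m/6$, so
\[
\|S-\Pi S\|^2\le(6/m)\|\mathsf cS\|^2\le6\|\mathsf cS\|_\op^2 .
\]

Given an admissible $w$, put $a^\circ=-m^{-1}\sum_iP_{ii}(\Phi w)_i$. Since $\sum_iP_{ii}=m$, the pair $(w,a^\circ)$ is admissible. Let $\delta^\circ=\Phi w+a^\circ\one$, $\Sigma^\circ=\E\delta^\circ\delta^{\circ\top}$ and $A^\circ=D(\delta^\circ)=D^\circ(\Phi w)$. We have $D(\delta)^2\preceq D(\delta^2)$, with the square of $\delta$ taken entrywise. Hence $\E(A^\circ)^2\preceq4I$.

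For $|\kappa|_\infty\le1$, the tensor $S=\Sy(\Sigma^\circ-\diag\kappa)$ has contraction $\frac23\E(A^\circ)^2-\sum_i\kappa_iP_{ii}u_iu_i^\top$. Its operator norm is at most $11/3$, and therefore
\begin{equation}\label{trace}
\|S-\Pi S\|\le9 .
\end{equation}

Now take a feasible point of (\ref{sdp}), and apply this construction to $w_1$ and $\kappa$. Up to multiples of $I$, we have $A(z_1)=A^\circ+Z_1$ and $A(z_0)=Z_0$. Apply $\Pi$ to $\Delta$, and use $\|\E Z_j\vee Z_j\|\le1$ and (\ref{trace}). This gives
\[
\|S\|\le12+2\|\E A^\circ\otimes Z_1\|\le12+2\sqrt\Lambda,\qquad \Lambda=\sup_{\|B\|=1}\E\langle A^\circ,B\rangle^2 .
\]
The last step expands $Z_1$ in an orthonormal basis and applies Cauchy--Schwarz to each coordinate. For symmetric $B$ with $\|B\|=1$,
\[
3\langle\Sy(\Sigma^\circ),B\vee B\rangle=\E\langle A^\circ,B\rangle^2+2\E\tr(A^\circ BA^\circ B)\ge\E\langle A^\circ,B\rangle^2-8 .
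\]
Also $\langle\Sy(\diag\kappa),B\vee B\rangle\le\sum_i(u_i^\top Bu_i)^2\le1$. Hence $\Lambda\le3\|S\|+11$, which forces $\|S\|\le C$. Dividing the second moments and $\kappa$ by $C$ gives $R\le CR^{\lin}$. \qed

\subsection{Proof of Theorem \ref{thm:generic}}
\begin{lemma}\label{lem:kr}
Let $T_1,\dots,T_n$ be fixed linear maps from $\R^d$, $d\le n$, to a Euclidean space. Suppose that
\[
\lambda|x|^2\le|T_jx|^2\le\lambda'|x|^2,\qquad \Big|\sum_jT_jx_j\Big|^2\le\Lambda\sum_j|x_j|^2
\]
for all vectors $x$ and $x_j$. Let $d_1,\dots,d_n$ be independent $N(0,I_k)$ vectors, with $k\le n$ and $k\lambda\ge C\Lambda\log^2n$. With probability at least $1-Cn^{-3}$, for all $x_1,\dots,x_n$,
\[
\frac{k\lambda}4\sum_j|x_j|^2\le\Big|\sum_jT_jx_j\otimes d_j\Big|^2\le4k\lambda'\sum_j|x_j|^2 .
\]
\end{lemma}
\begin{proof}
Since $\Lambda\ge\lambda$, we have $k\ge C\log^2n$. With the stated probability, $d_{jl}^2\le12\log n$ and $k/2\le|d_j|^2\le2k$ for all $j,l$. Condition on the absolute values of all entries. The middle expression is the sum over $l\le k$ of the independent quadratic forms $|\sum_jd_{jl}T_jx_j|^2$, each of norm at most $12\Lambda\log n$. The conditional mean of the sum is $\sum_j|d_j|^2|T_jx_j|^2$. Apply Lemma \ref{lem:aux}(ii).
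\end{proof}

\begin{lemma}\label{lem:iso}
Under the assumptions of Theorem \ref{thm:generic}, with probability at least $1-C/n$,
\[
\text{(a)}\ \ \|\Sy(M)\|\ge c\rho^2\|M\|\ \text{ for all symmetric }M,\qquad
\text{(b)}\ \ \|D^\circ(\delta)\|\le C\rho|\delta|\ \text{ for all }\delta .
\]
\end{lemma}
\begin{proof}
Realize $u_i=(W^\top W)^{-1/2}g_i$, where $W$ is an $n\times m$ standard Gaussian matrix with rows $g_i$.

Let $a_i,b_i$ be independent $N(0,I_k)$ vectors with $m/8\le k\le m$. With overwhelming probability, the maps $T_ix=xa_i$ satisfy the hypotheses of Lemma \ref{lem:kr} with $\lambda=k/2$, $\lambda'=2k$ and $\Lambda=9n$, by Lemma \ref{lem:aux}(iii). So, with probability at least $1-Cn^{-3}$,
\begin{equation}\label{pair}
ck|x|\le\Big\|\sum_ix_i\,a_i\otimes b_i\Big\|\le Ck|x|\qquad\text{for all }x\in\R^n .
\end{equation}

(a) Let $\Sy_W(M)$ be defined like $\Sy(M)$, with $g_i$ in place of $u_i$. Then $\|\Sy_W(M)\|\le\|W\|_\op^4\|\Sy(M)\|\le81n^2\|\Sy(M)\|$. Split off from $g_i$ four disjoint blocks $a_i,b_i,c_i,d_i$ of length $k=\lfloor m/4\rfloor$. Consider the subarray of $\Sy_W(M)$ whose four indices lie in these four blocks, in order. As $M$ is symmetric, it equals $\frac13\sum_jT_j(M_{\cdot j})\otimes d_j$, where
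\[
T_jx=\sum_ix_i\,(a_i\otimes b_i\otimes c_j+a_i\otimes b_j\otimes c_i+a_j\otimes b_i\otimes c_i).
\]
Apply (\ref{pair}) to the three pairs among $a,b,c$. This gives $|T_jx|^2\le Ck^3|x|^2$. The map $(x_j)\mapsto\sum_jT_jx_j$ is a sum of three tensor products of a map in (\ref{pair}) with a Gaussian matrix. Its squared norm is thus at most $Ck^2n$.

For a lower bound on $T_j$, project the first tensor factor onto $a_j^\perp$ and the second onto $b_j^\perp$. Only the first sum survives, restricted to $i\ne j$. Given $a_j$ and $b_j$, the projected vectors are independent standard Gaussians in dimension $k-1$. So (\ref{pair}) and a union bound over $j$ give $|T_jx|\ge ck^{3/2}|x_{-j}|$, where $x_{-j}$ is $x$ with coordinate $j$ set to zero. Moreover $T_je_j=3a_j\otimes b_j\otimes c_j$, so
\[
ck^{3/2}|x_j|\le|T_jx|+|T_jx_{-j}|\le C|T_jx| .
\]
Hence $|T_jx|^2\ge ck^3|x|^2$. Condition on $a,b,c$ and apply Lemma \ref{lem:kr} with $\lambda=ck^3$ and $\Lambda=Ck^2n$. It yields $\|\Sy_W(M)\|\ge ck^2\|M\|$, which proves (a).

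(b) If $m>n/4$, use $\|D^\circ(\delta)\|\le\|D(\delta)\|\le|\delta|$. Otherwise $W^\top W\succeq nI/16$ with overwhelming probability. Since $D^\circ(\one)=0$, we may assume that $\sum_i\delta_i=0$. It then suffices to show that
\[
Q:=\sup_{|\delta|\le1}\Big\|\sum_i\delta_i(g_ig_i^\top-I)\Big\|\le Cm .
\]
Let $g_i'$ be independent copies of the $g_i$, and now put $a_i=(g_i+g_i')/\sqrt2$ and $b_i=(g_i-g_i')/\sqrt2$. These are independent standard Gaussians, and $g_ig_i^\top-I=\E[a_ib_i^\top+b_ia_i^\top\mid W]$. Thus $Q\le2\E[Q'\mid W]$, where $Q'=\sup_{|\delta|\le1}\|\sum_i\delta_ia_i\otimes b_i\|$. We have $\E Q'^2\le nm^2$, and $\P\{Q'>Cm\}\le Cn^{-3}$ by (\ref{pair}). By Cauchy--Schwarz, $\E(Q'-Cm)_+\le Cm/n$. Markov's inequality completes the proof.
\end{proof}

By Proposition \ref{prop:lin}, it suffices to compare $R^{\lin}$ with $R^{\seq}(\rho)$. Lemma \ref{lem:iso}(a) gives $R^{\lin}\le CR^{\seq}(\rho)$. Conversely, take a feasible point for $R^{\seq}(\rho)$ and put $M=\Sigma-\diag\kappa$. By Lemma \ref{lem:iso}(b),
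\[
\|\Pi\Sy(M)\|\le\Big\|\sum_{i,j}M_{ij}\,D^\circ(e_i)\otimes D^\circ(e_j)\Big\|\le C\rho^2\|M\|\le C .
\]
Replacing $a$ by $a^\circ$ changes neither $\Pi\Sy(M)$ nor the objective. After this replacement, (\ref{trace}) gives $\|\Sy(M)\|\le C$. Hence $R^{\seq}(\rho)\le CR^{\lin}$. \qed

\subsection{Proof of Theorem \ref{thm:rates}}
\textbf{Upper bounds.} Take $\Phi=I$ and $q(w)=n^{-1}|w-\bar w\one|^2$. By Theorems \ref{thm:upper} and \ref{thm:generic}, it suffices to bound $R^{\seq}(\rho)$ for any ellitope containing the class. At a feasible point, $n\E q(w)\le\tr\Sigma$. For the cube $|w|_\infty\le1$ we have $R^{\seq}\le1$. If $\iota=0$, also $\tr\Sigma\le\sqrt n\,\rho^{-2}$, so $R^{\seq}\le n^{3/2}/m^2$. This settles $\beta=0$.

For $\beta>0$, cut the indices into $k\le n$ consecutive blocks of nearly equal length. Let $Q_k$ be the projection onto blockwise polynomials of degree at most $\lceil\beta\rceil-1$. By Taylor's theorem, the class lies in the ellitope
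\[
\{w:\ |w|_\infty\le1,\ |w-Q_kw|^2\le Cnk^{-2\beta}\}.
\]
Since $Q_k\one=\one$, every feasible point satisfies $\tr\Sigma\le\langle Q_k,\Sigma\rangle+Cnk^{-2\beta}$.

If $\iota=0$, then $\langle Q_k,\Sigma\rangle\le C\sqrt k\,\rho^{-2}$. If $\iota=1$, take $k\le cn$. The diagonal entries of $Q_k$ are $O(k/n)$, hence at most $1/2$. Let $Q_k'$ be $Q_k$ with its diagonal deleted. Then
\[
\langle Q_k,\Sigma\rangle\le\tfrac12\tr\Sigma+\langle Q_k',\Sigma-\diag\kappa\rangle\le\tfrac12\tr\Sigma+C\sqrt k\,\rho^{-2}.
\]
In both cases $R^{\seq}\le C(\sqrt k\,n/m^2+k^{-2\beta})$. Choose $k$ of order $k^*\wedge n$, where $k^*=(m^2/n)^{2/(4\beta+1)}$. For $\iota=0$ and $k^*>n$, use instead the bound $n^{3/2}/m^2$, which is then the smaller term in the stated minimum. This proves the upper bounds.

\textbf{Lower bounds.} As in the proof of Theorem \ref{thm:lower}, it suffices to compare the laws of $r$. Let $1\le k\le n/4$ and $l=\lfloor n/k\rfloor$. Fix a smooth $0\le\psi\le1$ that is supported in $[0,3/4]$ and equals one on $[1/4,1/2]$. Define
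\[
g(t)=h\sum_{j=1}^kx_j\,\psi(nt/l-j+1),
\]
with $x_j$ independent and uniform on $[-1,1]$. Then $g\in\mathcal H_\beta$ if $h\le ck^{-\beta}$.

In block $j$, at least $l/8$ grid values of $g$ equal $hx_j$, and at least $l/8$ equal zero. The separation is therefore at least $h^2\sum_jx_j^2/(32k)$. By Markov's inequality, $\P\{\sum_jx_j^2\le yk\}\le2\sqrt{2y}$. So the separation exceeds $c_\eta h^2$ with probability at least $1-\eta/2$. Conditioning on this event costs at most $\eta/2$ in total variation.

Take $\sigma^2=1$ under the null. Under the alternative take $\sigma^2=1+a^\circ$, with $a^\circ$ computed from the grid values of $g$. The covariance of $r$ is then $I+A$, where $A=\sum_jx_jhD^\circ(\psi_j)$ and $\psi_j\in\R^n$ is the $j$th bump. We have $\|A\|_\op\le2h\le1/2$. The $\psi_j$ have disjoint supports and $|\psi_j|^2\le l$. By Lemma \ref{lem:iso}(b), the Gram matrix of the $hD^\circ(\psi_j)$ has operator norm at most $Ch^2\rho^2l$. Lemma \ref{lem:unif} therefore bounds the total variation distance by
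\[
C\sqrt k\,h^2\rho^2l\le Ch^2m^2/(n\sqrt k).
\]
So we may take $h^2=c_\eta\min(k^{-2\beta},\sqrt k\,n/m^2)$. The choice $k=\lfloor k^*\wedge(n/4)\rfloor$ proves the lower bound for $\iota=0$.

For $\iota=1$ that bound remains valid, and we add the construction of \cite{KK}. Let $h=cn^{-\beta}$. Under the alternative, take Gaussian errors, $v_i=1$ at odd $i$, and $v_i=1\pm h$ with independent uniform signs at even $i$. Bumps of width $1/n$ interpolate this profile within $\mathcal H_\beta$, and the separation is at least $ch^2$. Under the null, take $v=\one$ and let $\xi_i\sim\frac12N(0,1-h)+\frac12N(0,1+h)$ at even $i$, with Gaussian errors elsewhere. The two laws of $Y$ coincide, which gives the term $n^{-2\beta}$. When $k^*>n/4$, this term dominates $(n/m^2)^{4\beta/(4\beta+1)}=(k^*)^{-2\beta}$ up to a constant. The proof is complete. \qed

\section{Auxiliary results}
\begin{lemma}[{\cite[Theorems 1.1 and 1.2]{Tropp}}, {\cite[Theorem II.13]{DS}}]\label{lem:aux}
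\mbox{}
\begin{enumerate}
\item[(i)] If $G$ is a centered Gaussian symmetric $n\times n$ matrix with $\E G^2\preceq\gamma I$, then $\P\{\|G\|_\op>t\}\le2ne^{-t^2/(2\gamma)}$.
\item[(ii)] Let $M$ be a sum of independent positive semidefinite $d\times d$ matrices, each of operator norm at most $L$. If $\mu I\preceq\E M\preceq\mu'I$, then $\mu I/2\preceq M\preceq2\mu'I$ with probability at least $1-2de^{-\mu/(8L)}$.
\item[(iii)] The singular values of an $n\times k$ standard Gaussian matrix, $k\le n$, lie in $[\sqrt n-\sqrt k-t,\ \sqrt n+\sqrt k+t]$ with probability at least $1-2e^{-t^2/2}$.
\end{enumerate}
\end{lemma}

\end{document}
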